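# Counterexamples to the Loewy Length Conjecture, and the possible values of Auslander's index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove, over every infinite field, the Loewy Length Conjecture of Corso–Huneke–Polini–Ulrich, the conjecture of KC–Pollitz on generalized Loewy length under flat extensions, and Hanes's conjecture on reduction numbers. All three fail for complete intersections. For Gorenstein domains of any positive dimension, we show that Auslander's index, the least Loewy length of a nonzero module of finite projective dimension, and the generalized Loewy length can be any integers $4\le a\le b\le c$. In dimension one, with infinite residue field, the only other possibility is $a=b=c\le 3$.

## 1. Introduction

Let $(R,\mathfrak m)$ be a Cohen–Macaulay local ring. Modules are finitely generated. The *Loewy length* of a module $M$ is $\ell\ell(M)=\inf\{s:\mathfrak m^sM=0\}$. Put

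$$\lambda(R)=\min\{\ell\ell(M): M\ne0,\ \operatorname{pd}_RM<\infty\},$$

$$\operatorname{gll}(R)=\min\{\ell\ell(R/\mathfrak q):\mathfrak q\text{ a parameter ideal}\}.$$

The second number is the *generalized Loewy length*. If $R$ is Gorenstein, Auslander's $\operatorname{index}(R)$ is the least $s$ such that $R/\mathfrak m^s$ is not a quotient of a maximal Cohen–Macaulay module without free summands. By [ABIM, §1],

$$\operatorname{index}(R)\le\lambda(R)\le\operatorname{gll}(R).$$

Finally, let $r(R)$ be the least $j$ such that $\mathfrak m^{j+1}=\mathfrak q\mathfrak m^j$ for some minimal reduction $\mathfrak q$ of $\mathfrak m$.

For a one-dimensional Gorenstein ring, the index is the least $s$ for which $\mathfrak m^s$ is an Elias ideal in the sense of Dao [Dao]. Dao asks when an Elias ideal lies in a proper principal ideal [Dao, Question 4.2]. For powers of $\mathfrak m$, this asks when the two inequalities above are equalities. The following conjectures address this question and its counterpart for flat maps.

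1. **Ding's conjecture** [D1]: $\operatorname{index}(R)=\operatorname{gll}(R)$ if $R$ is Gorenstein.
2. **The Loewy Length Conjecture** of Corso, Huneke, Polini and Ulrich (see [KP, Conjecture A]): $\lambda(R)=\operatorname{gll}(R)$.
3. **The conjecture of KC and Pollitz** [KP, Conjecture 3.1]: $\operatorname{gll}(R)\le\operatorname{gll}(S)$ for a flat local extension $R\to S$ of Cohen–Macaulay rings with infinite residue fields.
4. **Hanes's conjecture** [Ha, Conjecture 3.1]: $r(R)\le r(S)$ for such extensions.

### Previous results

All four hold when the residue field is infinite and $\operatorname{gr}_{\mathfrak m}(R)$ is Cohen–Macaulay. This is due to Ding [D2] for (1), to Avramov, Buchweitz, Iyengar and Miller [ABIM] for (2) over Gorenstein rings, and to KC and Pollitz [KP] for (2)–(4) in general. See [MQT] for recent work on (4).

Over finite residue fields, Hashimoto and Shida [HS] disproved (1); see also [Ba]. Asgharzadeh [As] recently adapted their example to show that (2) fails, by one, over finite fields. He also showed that the inequality in (4) can fail for non-Cohen–Macaulay rings with finite residue fields.

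Over arbitrary fields, De Stefani [DS] disproved (1) with examples having index $5$ and generalized Loewy length $6$. He asked whether these values are minimal, and whether $\operatorname{gll}$ is always attained by a reduction of $\mathfrak m$ [DS, Questions 4.5].

To my knowledge, (2)–(4) have remained open for infinite residue fields, and it was not known whether $\operatorname{gll}$ is bounded in terms of the index.

### New results

Let $k$ be any field.

**Theorem A.**

1. *For all $d\ge1$ and $4\le a\le b\le c$, there is a complete Gorenstein local domain $R$ of dimension $d$, with coefficient field $k$, such that*
$$\operatorname{index}(R)=a,\qquad\lambda(R)=b,\qquad\operatorname{gll}(R)=c.$$
2. *For all $d\ge1$ and $3\le b\le c$, there is a complete Cohen–Macaulay local domain $R$ of dimension $d$, with coefficient field $k$, such that $\lambda(R)=b$ and $\operatorname{gll}(R)=c$.*
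3. *For one-dimensional Cohen–Macaulay local rings with infinite residue field, the only further possibilities are $\operatorname{index}=\lambda=\operatorname{gll}\le3$ in the Gorenstein case, and $\lambda=\operatorname{gll}\le2$ in general. These all occur.*

Thus neither (1) nor (2) can be repaired by any bounding function. For one-dimensional Gorenstein rings with infinite residue field, the statement "if $\mathfrak m^s$ is Elias, then it lies in a proper principal ideal" is true for $s\le3$ and false for every $s\ge4$. The pair $(\operatorname{index},\operatorname{gll})=(4,5)$ answers De Stefani's first question in the negative.

**Theorem B.** *For every $c\ge4$ there is a finite free extension $R\subset S$ of one-dimensional complete local domains, both with coefficient field $k$, such that $\operatorname{gll}(R)=c$ and $\operatorname{gll}(S)\le4$. With $\operatorname{gll}(S)\le6$ instead, both rings can be taken Gorenstein.*

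For infinite $k$, the bound $4$ is optimal (Proposition 4.1).

**Theorem C.**

1. *Let $w\ge3$ be odd, and put*
$$R=k[[x,y,z]]/\big((x^2-y^w)z-xy^{3w},\ z^w\big),\qquad S=R[u]/(u^2-y^3).$$
*Then*
$$\operatorname{gll}(R)=5w-1,\qquad\lambda(R)\le\frac{9w-1}{2},\qquad\operatorname{gll}(S)\le\frac{9w+1}{2}.$$
*No parameter ideal attaining $\operatorname{gll}(R)$ is a reduction of $\mathfrak m$.*
2. *For all $d,j\ge1$, there is a free extension $R\subset S$ of rank two between $d$-dimensional isolated complete intersection singularities over $\mathbb C$ such that*
$$\lambda(R)\le\operatorname{gll}(S)\le\operatorname{gll}(R)-j.$$

Part (1) answers De Stefani's second question in the negative. Its codimension is minimal, since hypersurfaces have Cohen–Macaulay associated graded rings. The rings in part (2) are normal when $d\ge2$.

**Theorem D.** *Let $k$ be infinite. For every $h\ge1$ there is a finite free extension $R\subset S$ of one-dimensional local complete intersections, both with coefficient field $k$, such that*
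$$r(R)\ge3\cdot2^h-1,\qquad r(S)\le3h+2.$$
*Hanes's conjecture also fails for $k[[t^{18},t^{20},t^{42}]]\subset k[[t^{18},t^{20},t^{21}]]$.*

The main construction is in Section 3. In dimension one, each invariant in Theorem A records when certain fractions multiply $\mathfrak m^s$ into $R$. We build a higher-dimensional graded algebra in which these fractions work at prescribed values of $s$. A computation of unit groups excludes smaller values. We then map the algebra onto a curve without changing its terms of low degree.

Throughout, if $X$ and $Y$ are additive subgroups of a ring, $XY$ denotes the additive group generated by their products.

## 2. One-dimensional rings

In this section $(R,\mathfrak m)$ is a one-dimensional Cohen–Macaulay local ring. Colons are taken in its total quotient ring $Q$. Define

$$\iota(R)=\min\{s:1\in\mathfrak m(R:\mathfrak m^s)\}.$$

If $R$ is Gorenstein, then $\iota(R)=\operatorname{index}(R)$. This goes back to Ding; see [Dao, Proposition 4.1].

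Call a square matrix *admissible* if its entries lie in $\mathfrak m$ and it is invertible over $Q$. By the Auslander–Buchsbaum formula, the nonzero modules of finite length and finite projective dimension are exactly the cokernels of admissible matrices. The size of the matrix is the minimal number of generators of its cokernel. For admissible $A$,

$$\mathfrak m^s\operatorname{coker}A=0\iff A^{-1}\text{ has entries in }R:\mathfrak m^s.\tag{2.1}$$

So $\lambda(R)$ is the least $s$ for which such a matrix exists, and $\operatorname{gll}(R)$ is the least $s$ for which one of size one exists. A diagonal entry of $AA^{-1}=I$ shows that

$$\iota(R)\le\lambda(R)\le\operatorname{gll}(R).$$

If $\mathfrak m$ is not principal, then none of its positive powers is invertible, and hence

$$\mathfrak m^s(R:\mathfrak m^s)\subseteq\mathfrak m\qquad(s\ge1).\tag{2.2}$$

**Proposition 2.1.** *Suppose the residue field is infinite. If $\iota(R)\le2$, or if $R$ is Gorenstein and $\iota(R)\le3$, then $\operatorname{gll}(R)=\iota(R)$.*

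*Proof.* We may assume that $\mathfrak m$ is not principal. By (2.2), $\iota(R)\ge2$, and $B=R:\mathfrak m=\mathfrak m:\mathfrak m$ is a ring having $\mathfrak m$ as an ideal. Choose $x\in\mathfrak m$ and $j$ with $\mathfrak m^{j+1}=x\mathfrak m^j$. We use the following observation.

$(*)$ If $C$ is a ring between $R$ and $Q$, and $\mathfrak mC$ is invertible over $C$, then $\mathfrak mC=xC$.

Indeed, one can cancel $(\mathfrak mC)^j$ from the reduction equation.

If $\mathfrak m$ is invertible over $B$, then $\mathfrak m=xB$. So $\mathfrak m^2=x\mathfrak m$, and $\operatorname{gll}(R)=\iota(R)=2$. This covers the case $\iota(R)=2$, because then $\mathfrak m(R:\mathfrak m^2)$ is an ideal of $B$ containing $1$.

It remains to treat the case where $R$ is Gorenstein, $\iota(R)=3$, and $\mathfrak m$ is not invertible over $B$. Put

$$X=R:\mathfrak m^3,\qquad J=\mathfrak mX,\qquad L=\mathfrak mJ.$$

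These are $B$-modules, with $1\in J$ and $\mathfrak m\subseteq L\subseteq B$. Since $\mathfrak m$ is not invertible, $L\ne B$. Also $L\ne\mathfrak m$, since otherwise $J\subseteq B$ and so $\mathfrak mX=B$.

As $R$ is Gorenstein, $B/R\cong\operatorname{Ext}^1_R(R/\mathfrak m,R)$ has length one, so $B/\mathfrak m$ has length two. Thus $B/L$ and $L/\mathfrak m$ are simple. Hence $L$ and $L'=\operatorname{ann}_B(L/\mathfrak m)$ are maximal ideals of $B$, both containing $\mathfrak m$.

From $\mathfrak mJL'=LL'\subseteq\mathfrak m$ we get $JL'\subseteq B$. The ideal $JL'=\mathfrak m(XL')$ is proper, again because $\mathfrak m$ is not invertible. It contains both $L'$ and $J\mathfrak m=L$. Therefore $L=L'=JL$.

So $J$ lies in the ring $C=L:L$, and $\mathfrak mXC=JC=C$. By $(*)$, $\mathfrak mC=xC$. It follows that $L=LC=\mathfrak mJC=xC$, and

$$\mathfrak m^3\subseteq x^3C=x^2L\subseteq x\mathfrak mB=x\mathfrak m.$$

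Hence $\operatorname{gll}(R)\le3$. ∎

To obtain Gorenstein domains we use the quadratic variant of idealization studied by Barucci, D'Anna and Strazzanti [BDS].

**Lemma 2.2.** *Let $R$ be a one-dimensional complete local domain and let $g=\operatorname{gll}(R)$. There is a finite extension $R\subset R^\sharp$ such that $(R^\sharp,\mathfrak m^\sharp)$ is a Gorenstein local domain with the same residue field, and each of $\iota,\lambda,\operatorname{gll}$ increases by exactly one.*

*Moreover, let $0\le s\le g$. If $(\mathfrak m^\sharp)^{s+1}$ kills the cokernel of an admissible matrix over $R^\sharp$, then $\mathfrak m^s$ kills the cokernel of an admissible matrix of the same size over $R$.*

*Proof.* Let $K\subseteq R$ be an ideal isomorphic to the canonical module. The normalization of $R$ is a discrete valuation ring, and some element of $R$ has odd value. Multiplying it by a suitable square gives $h\in\mathfrak m^{g+2}$ that is not a square in $Q$. Put

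$$R^\sharp=R\oplus K\varepsilon\subset Q(\varepsilon),\qquad\varepsilon^2=h.$$

This is a complete local domain with maximal ideal $\mathfrak m^\sharp=\mathfrak m\oplus K\varepsilon$. Since $K:K=R$, taking the $\varepsilon$-coefficient of a product gives an $R^\sharp$-isomorphism $R^\sharp\cong\operatorname{Hom}_R(R^\sharp,K)$. So $R^\sharp$ is Gorenstein.

As $h\in\mathfrak m^2$, we have

$$(\mathfrak m^\sharp)^{s+1}=\mathfrak m^{s+1}\oplus\mathfrak m^sK\varepsilon\subseteq\mathfrak m^sR^\sharp.$$

Thus $R:\mathfrak m^s\subseteq R^\sharp:(\mathfrak m^\sharp)^{s+1}$, and each invariant increases by at most one.

Conversely, let $s\le g$ and $w=w_0+w_1\varepsilon\in R^\sharp:(\mathfrak m^\sharp)^{s+1}$, with $w_0,w_1\in Q$. Comparing $\varepsilon$-coefficients gives $w_0\mathfrak m^sK\subseteq K$ and $w_1\mathfrak m^{s+1}\subseteq K$. Hence

$$w_0\in R:\mathfrak m^s,\qquad hw_1\in\mathfrak m.$$

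For $f=f_0+f_1\varepsilon\in\mathfrak m^\sharp$, the first coordinate of $fw$ therefore lies in $f_0w_0+\mathfrak m$. If $1$ is a sum of such products $fw$, then $\mathfrak m(R:\mathfrak m^s)$ contains a unit of $R$, so $\iota(R)\le s$.

Similarly, suppose $A_0+A_1\varepsilon$ is admissible and its inverse $B_0+B_1\varepsilon$ has entries in $R^\sharp:(\mathfrak m^\sharp)^{s+1}$. Then $A_0B_0=I-hA_1B_1$ is invertible over $R$. So $A_0$ is admissible, and $A_0^{-1}=B_0(A_0B_0)^{-1}$ has entries in $R:\mathfrak m^s$. The remaining assertions follow from (2.1). ∎

## 3. The main construction

**Proposition 3.1.** *Let $3\le a\le b\le c\le n$. There is a one-dimensional complete local domain $R\subset k[[t]]$, with coefficient field $k$, such that*
$$\iota(R)=a,\qquad\lambda(R)=b,\qquad\operatorname{gll}(R)=c.$$
*Every nonzero $R$-module of finite projective dimension killed by $\mathfrak m^{c-1}$ needs at least $n/(c-2)$ generators.*

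*Proof.* **Step 1: two groups of units.** Let $x,y,z,p_2,p_3$ be indeterminates, and define $p_1$ by

$$xp_1+yp_2+zp_3=1.\tag{3.1}$$

Put $F=k(y/x,z/x,xp_2,xp_3)$ and $G=F[x,x^{-1}]$. Grade $G$ by placing $F$ in degree $0$ and $x$ in degree $1$. Then $x,y,z$ have degree $1$, and the $p_i$ have degree $-1$. Set

$$P=k[x,y,z],\qquad\Lambda=P[p_1,p_2,p_3],\qquad\Delta=z^n-x^{n-1}y.$$

The form $\Delta$ is irreducible in $P$, being linear in $y$ with coprime coefficients. The rings $\Lambda$ and $\Lambda[1/\Delta]$ are graded subdomains of $G$. We claim that

$$\Lambda^\times=k^\times,\qquad\Lambda[1/\Delta]^\times=k^\times\Delta^{\mathbb Z}.\tag{3.2}$$

Indeed, $\Lambda[1/(x\Delta)]$ is a polynomial ring in $p_2,p_3$ over $P[1/(x\Delta)]$. So a unit of $\Lambda[1/\Delta]$ has the form $\alpha x^i\Delta^j$ with $\alpha\in k^\times$. Likewise, $\Lambda[1/(y\Delta)]$ is a polynomial ring in $p_1,p_3$ over $P[1/(y\Delta)]$, so the unit also has the form $\alpha'y^{i'}\Delta^{j'}$. Unique factorization gives $i=0$. The same argument without $\Delta$ proves the first equality.

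**Step 2: a graded algebra.** Consider the finite-dimensional $k$-spaces

$$U=\langle x,y,z\rangle,\qquad V=\langle p_1,p_2,p_3\rangle,\qquad W=\Delta^{-1}U^{n-1},$$

of degrees $1,-1,-1$. Define graded subalgebras of $G$ by

$$E=k\big[U,\ U^{a-1}V,\ U^{b-1}W,\ x^{-1}U^{c-1}\big],\qquad T=k\oplus UE.$$

The generators of $E$ have the positive degrees $1,a-2,b-2,c-2$. Since $T_i=UE_{i-1}$ for $i\ge1$,

$$T_i\subseteq\begin{cases}P&\text{if }i\le a-2,\\ \Lambda&\text{if }i\le b-2,\\ \Lambda[1/\Delta]&\text{if }i\le c-2.\end{cases}\tag{3.3}$$

Write $\widehat E=\prod_iE_i$, $\widehat T=\prod_iT_i$, and $\widehat T_{\ge j}=\prod_{i\ge j}T_i$. Then $\widehat T_{\ge1}=U\widehat E$.

**Step 3: mapping onto a curve.** The field $k((t))$ has infinite transcendence degree over $k$. So there is a $k$-embedding $\psi:F\to k((t))$ with $\psi(y/x)=t$. Let $\nu$ be the $t$-adic valuation. There is a constant $C>0$ such that, for $0\ne f\in E_i$,

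$$\nu\big(\psi(f/x^i)\big)\ge-Ci\quad\text{for all }i,\qquad\nu\big(\psi(f/x^i)\big)\le C\quad\text{for }i\le2c.$$

The first bound holds because $E$ is finitely generated in positive degrees. The second holds because $\nu$ takes finitely many values on a finite-dimensional $k$-space.

Choose an integer $L>(2c+2)C$, and extend $\psi$ to $\varphi:G\to k((t))$ by $\varphi(x)=t^L$. Nonzero homogeneous elements have nonzero images. Elements of $\varphi(E_i)$ have value at least $i(L-C)$, so $\varphi|_E$ extends continuously to a homomorphism $\varphi:\widehat E\to k[[t]]$.

For $i\le2c$, the image of a nonzero element of $E_i$ has value at most $iL+C<(i+1)(L-C)$. It therefore cannot be cancelled by images of terms of higher degree. Thus

$$\ker\big(\varphi|_{\widehat T}\big)\subseteq\widehat T_{\ge2c+1}.\tag{3.4}$$

Let $R=\varphi(\widehat T)$. Since $k[[t^L]]\subseteq R\subseteq k[[t]]$, the ring $R$ is finite over $k[[t^L]]$. It is therefore a one-dimensional complete Noetherian local domain with coefficient field $k$ and maximal ideal $\mathfrak m=\varphi(\widehat T_{\ge1})$.

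We use the same letters for homogeneous elements of $G$ and their images. Then

$$\mathfrak m^j=U^j\varphi(\widehat E)\qquad(j\ge1).\tag{3.5}$$

By (3.4), $x$ and $y$ are linearly independent modulo $\mathfrak m^2$. So (2.2) applies.

**Step 4: upper bounds.** By (3.5) and the definition of $E$,

$$V\mathfrak m^a\subseteq R,\qquad W\mathfrak m^b\subseteq R,\qquad x^{-1}\mathfrak m^c\subseteq R.\tag{3.6}$$

The first inclusion and (3.1) give $\iota(R)\le a$. The third gives $\operatorname{gll}(R)\le c$.

Consider the $n\times n$ matrix with $z$ on the diagonal, $-x$ on the subdiagonal, $-y$ in the upper right corner, and zeros elsewhere. Its determinant is $\Delta$, and its inverse has entries in $W$ by Cramer's rule. Hence $\lambda(R)\le b$.

**Step 5: the lower bound for $\iota$.** Let $s=a-1$ and $w\in R:\mathfrak m^s$. By (2.2), $wx^s=\varphi(f)$ and $wy^s=\varphi(g)$ for some $f,g\in\widehat T_{\ge1}$. The element $y^sf-x^sg$ lies in $\ker\varphi$. For $i<s$, (3.3) and (3.4) give an equality of homogeneous components

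$$y^sf_i=x^sg_i\quad\text{in }P.$$

This forces $f_i=0$. Thus $x^s(R:\mathfrak m^s)\subseteq\varphi(\widehat T_{\ge s})$.

If $1\in\mathfrak m(R:\mathfrak m^s)$, it would follow that $x^s\in\varphi(\widehat T_{\ge s+1})$, contrary to (3.4). Hence $\iota(R)=a$.

**Step 6: the lower bounds for $\lambda$ and $\operatorname{gll}$.** Let $(s,\Gamma)$ be either $(b-1,\Lambda)$ or $(c-1,\Lambda[1/\Delta])$. Suppose that $\mathfrak m^s$ kills the cokernel of an admissible $\mu\times\mu$ matrix $A$.

For each monomial $u$ of degree $s$ in $x,y,z$, the matrix $uA^{-1}$ has entries in $\mathfrak m$, by (2.1) and (2.2). Lift $A$ and each $uA^{-1}$ to matrices over $\widehat T_{\ge1}$, and discard all terms of degree at least $s$. Call the results $A'$ and $Y_u$. By (3.3), their entries lie in $\Gamma$. The discarded terms affect the products only in degrees greater than $s$. So (3.4) gives

$$A'Y_u=uI+(\text{terms of degree}>s).$$

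Raising (3.1) to the power $s$ gives $1=\sum_uuv_u$, with $v_u\in\Lambda$ homogeneous of degree $-s$. Therefore

$$A'\sum_uv_uY_u=I+(\text{terms of positive degree}).$$

Take determinants. Since $\Gamma$ is a graded domain, the lowest homogeneous component of $\det A'$ is a unit of $\Gamma$. Its degree lies between $\mu$ and $\mu(s-1)$.

For $\Gamma=\Lambda$, this contradicts (3.2). Hence $\lambda(R)=b$.

For $\Gamma=\Lambda[1/\Delta]$, (3.2) shows that the degree is a multiple of $n$. So $\mu(c-2)\ge n$, which is the asserted bound on generators. In particular $\mu\ne1$, and $\operatorname{gll}(R)=c$. ∎

**Lemma 3.2.** *Let $(R,\mathfrak m)$ be a one-dimensional Cohen–Macaulay local ring. Put $g=\operatorname{gll}(R)$ and $R'=R[[v_1,\dots,v_{d-1}]]$.*

1. *We have $\lambda(R')=\lambda(R)$.*
2. *If every nonzero $R$-module of finite projective dimension killed by $\mathfrak m^{g-1}$ needs more than $g^{d-1}$ generators, then $\operatorname{gll}(R')=g$.*
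3. *If $R$ is Gorenstein, then $\operatorname{index}(R')=\operatorname{index}(R)$.*

*Proof.* Let $\mathfrak m'$ be the maximal ideal of $R'$, and let $\mathfrak v=(v_1,\dots,v_{d-1})$.

(1) Both $R\to R'$ and $R'\to R'/\mathfrak v=R$ have finite flat dimension and induce isomorphisms of residue fields. Restriction along either map preserves the class of modules of finite length and finite projective dimension. It does not increase Loewy length.

(2) Adjoining the $v_i$ to a parameter of $R$ gives $\operatorname{gll}(R')\le g$. Suppose a parameter ideal $\mathfrak q$ contains $(\mathfrak m')^{g-1}$. Then $R'/\mathfrak q$ has finite projective dimension over $R$ and is killed by $\mathfrak m^{g-1}$. It is generated over $R$ by at most $g^{d-1}$ monomials in the $v_i$, a contradiction.

(3) This is known (see [HS]); here is a direct argument. Call a maximal Cohen–Macaulay module *stable* if it has no free summand, that is, if its trace ideal is proper. If a stable $R$-module $X$ maps onto $R/\mathfrak m^s$, then $X\otimes_RR'$ is stable and maps onto $R'/(\mathfrak m')^s$.

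Conversely, suppose a stable $R'$-module $X'$ maps onto $R'/(\mathfrak m')^s$. Then $X'/\mathfrak vX'$ is maximal Cohen–Macaulay over $R$ and maps onto $R/\mathfrak m^s$. Since $\mathfrak v$ has finite projective dimension and $R'$ is Gorenstein, $\operatorname{Ext}^1_{R'}(X',\mathfrak v)=0$. A surjection $X'\to R$ would therefore lift to a surjection $X'\to R'$. So $X'/\mathfrak vX'$ is stable. ∎

**Proof of Theorem A.** For (1), take the ring of Proposition 3.1 for the triple $(a-1,b-1,c-1)$, with $n>c^d$. Lemma 2.2 turns it into a Gorenstein domain with invariants $(a,b,c)$. Over this domain, a nonzero module of finite projective dimension and Loewy length at most $c-1$ needs at least $n/(c-3)>c^{d-1}$ generators. Now apply Lemma 3.2.

For (2), apply Proposition 3.1 with $a=3$ and $n>c^d$, and then Lemma 3.2.

The restrictions in (3) follow from Proposition 2.1. The triples $(1,1,1)$, $(2,2,2)$ and $(3,3,3)$ are obtained from $k[[t]]$ by applying Lemma 2.2 zero, one or two times. ∎

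## 4. Flat extensions

In the example of Hashimoto and Shida, a better parameter appears after extending the residue field. Here it appears after a ramified extension, as a linear factor of $\Delta$.

**Proof of Theorem B.** Let $c\ge3$, and take $R$ from Proposition 3.1 with $a=b=3$ and $n\ge c$ odd. Recall that $y/x=t$. Let $\theta^n=t$, and let $H$ be the $k$-span of

$$z,\ x,\ x\theta,\ \dots,\ x\theta^{n-1},\ x\theta^n=y.$$

Then $U\subseteq H$. The identities

$$(x\theta^i)(x\theta^j)=x\cdot x\theta^{i+j}=y\cdot x\theta^{i+j-n}$$

show that $H^2=UH$. Consequently

$$S=R+RH=R\oplus Rx\theta\oplus\dots\oplus Rx\theta^{n-1}$$

is a subring of $k[[\theta]]$, free of rank $n$ over $R$. It is a complete local domain with residue field $k$ and maximal ideal $\mathfrak n=\mathfrak m+RH$.

Since $H^2=UH$, we have $\mathfrak n^2=\mathfrak m\mathfrak n$. By (3.5), $\mathfrak m^4=\mathfrak m^3U$. Hence

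$$\mathfrak n^4=\mathfrak m^3\mathfrak n=\mathfrak m^3H.$$

Put $\xi=z-x\theta\in\mathfrak n$. As $\Delta=z^n-(x\theta)^n$, we have $\Delta/\xi\in H^{n-1}$. So

$$\xi^{-1}H\subseteq\Delta^{-1}H^n=\Delta^{-1}U^{n-1}H=WH.$$

By (3.6),

$$\xi^{-1}\mathfrak n^4\subseteq\mathfrak m^3WH\subseteq RH\subseteq S.$$

Thus $\operatorname{gll}(S)\le4$, whereas $\operatorname{gll}(R)=c$.

For the Gorenstein statement, form $R^\sharp=R\oplus K\varepsilon$ and put $S_1=S\otimes_RR^\sharp$. This ring is free over $R^\sharp$. It embeds in $Q(\theta)\otimes_QQ(\varepsilon)$, which is a field because the degrees $n$ and $2$ are coprime. So $S_1$ is a complete local domain with residue field $k$.

Its maximal ideal $\mathfrak n_1$ is generated by $\mathfrak n$ and $K\varepsilon$. Since $(K\varepsilon)^2\subseteq\mathfrak m^2$, we have $\mathfrak n_1^2=\mathfrak n\mathfrak n_1$. Hence $\mathfrak n_1^5\subseteq\xi S_1$.

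By Lemma 2.2, $S_1^\sharp$ is a Gorenstein domain with $\operatorname{gll}(S_1^\sharp)\le6$. As an $R^\sharp$-module it is isomorphic to $S_1\oplus\operatorname{Hom}_{R^\sharp}(S_1,R^\sharp)$, which is free. Finally, $\operatorname{gll}(R^\sharp)=c+1$, and $c\ge3$ was arbitrary. ∎

**Proposition 4.1.** *Let $R\subset S$ be a finite free extension of one-dimensional Cohen–Macaulay local rings with the same infinite residue field. If $\operatorname{gll}(S)<\operatorname{gll}(R)$, then $\operatorname{gll}(S)\ge4$. If $R$ is also Gorenstein, then $\operatorname{gll}(S)\ge5$.*

For large $c$, the extensions $R\subset S$ and $R^\sharp\subset S_1$ above attain these bounds.

*Proof.* Let $s=\operatorname{gll}(S)$, and choose $\xi$ in the maximal ideal $\mathfrak n$ of $S$ with $\mathfrak n^s\subseteq\xi S$. The $R$-module $M=S/\xi S$ has finite projective dimension and is killed by $\mathfrak m^s$. It is not cyclic, because $s<\operatorname{gll}(R)$.

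Since $S=R+\mathfrak n$, some minimal $R$-generator of $M$ lies in $\mathfrak nM$. This generator is killed by $\mathfrak m^{s-1}$. Present $M$ by an admissible matrix $A$, with this generator first. Then the first column of $A^{-1}$ has entries in $R:\mathfrak m^{s-1}$. The $(1,1)$-entry of $AA^{-1}=I$ gives $\iota(R)\le s-1<\operatorname{gll}(R)$. Now apply Proposition 2.1. ∎

## 5. Complete intersections

**Proof of Theorem C(1).** Write $w=2h+1$, and now let $\Delta=x^2-y^w$. Substituting $x=t^w$ and $y=t^2$ gives

$$R/\Delta R\cong\big(k[[t^2,t^w]]/(t^{7w})\big)\otimes_kk[z]/(z^w).$$

This ring is Artinian, so $R$ is a one-dimensional complete intersection and $\Delta$ is a nonzerodivisor.

The largest integer outside the semigroup $\langle2,w\rangle$ is $w-2$. So the highest nonzero power of $t$ in the first factor is $t^{8w-2}=y^{4w-1}$, and that factor has Loewy length $4w$. Hence

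$$\ell\ell(R/\Delta R)=5w-1.\tag{5.1}$$

*No parameter does better.* Give $x,y,z$ the weights $w,2,5w$. The ring

$$D=k[x,y,z]/(\Delta z-xy^{3w})$$

is a graded domain with $D[1/\Delta]=k[x,y,1/\Delta]$. The ring $R$ is the completion of $D/(z^w)$, which agrees with $D$ in weights below $5w^2$. For nonzero $f\in R$, let $f^*$ denote its component of lowest weight.

Suppose $\mathfrak m^j\subseteq fR$, with $f\in\mathfrak m$ and $j\le5w-1$. Write $x^j=fg$. The weights of $f^*$ and $g^*$ sum to at most $wj<5w^2$. Thus $f^*g^*\ne0$, and $x^j=f^*g^*$ in $D$. In the same way, $f^*$ divides $y^j$ in $D$.

The elements $x^j,y^j$ are coprime in the factorial ring $k[x,y,1/\Delta]$, so $f^*$ is a unit there. Since $\Delta$ is irreducible in $k[x,y]$ and $f^*$ has positive weight,

$$f^*=\alpha\Delta^l\qquad\text{with }\alpha\in k^\times,\ l\ge1.$$

In particular, $f^*$ is a nonzerodivisor in $R$. Every homogeneous element of $fR$ is therefore a multiple of $f^*$. Since $\mathfrak m^j$ is generated by monomials, $\mathfrak m^j\subseteq\Delta R$. By (5.1), $j=5w-1$. This proves $\operatorname{gll}(R)=5w-1$.

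Moreover, all terms of $f$ have weight at least $2w$. So its image in $R/(x,z)=k[[y]]$ lies in $(y^w)$, and $fR$ is not a reduction of $\mathfrak m$.

*A module does better.* The matrix

$$A=\begin{pmatrix}x&y^{h+1}\\y^h&x\end{pmatrix}$$

has determinant $\Delta$, so it is admissible over $R$. Over $k[[x,y]]$, its cokernel is $k[[t]]$, with generators $1$ and $-t$. Over $R$, its cokernel is therefore $k[t,z]/(t^{7w},z^w)$. Since $x,y$ act as $t^w,t^2$, this module has Loewy length

$$\frac{7w+1}{2}+(w-1)=\frac{9w-1}{2}.$$

*The double cover does better.* In $S$, the element $\xi=x-y^{h-1}u$ divides $\Delta$, and

$$S/\xi S\cong\big(k[[t^2,t^3]]/(t^{7w})\big)\otimes_kk[z]/(z^w).$$

In the first factor, $t^i=0$ for $i\ge7w+2$. So

$$\ell\ell(S/\xi S)\le\frac{7w+3}{2}+(w-1)=\frac{9w+1}{2}.\qquad∎$$

The next lemma raises the dimension while preserving the gap.

**Lemma 5.1.** *Let $(B,\mathfrak m)$ be a complete Cohen–Macaulay local ring, let $N\ge2$, and put*
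$$B^+=B[[v,X,Y]]/(X^N-vY,\ Y^2).$$
*Then $\operatorname{gll}(B^+)\le\operatorname{gll}(B)+N$, with equality if $N\ge\operatorname{gll}(B)$.*

*Proof.* Let $g=\operatorname{gll}(B)$ and $d=\dim B$. The ring $B^+$ is free over $B'=B[[v]]$, with basis $X^iY^j$ for $i<N$ and $j<2$. So it is Cohen–Macaulay of dimension $d+1$. Adjoining $v$ to a parameter ideal of $B$ attaining $g$ gives a quotient of Loewy length $g+N$. This proves the inequality.

Put $\sigma=X^{N-1}Y$. It is killed by $X$ and $Y$, so $\sigma B^+\cong B^+/(X,Y)=B'$. The quotient $B^+/\sigma B^+$ is free over $B'$, hence maximal Cohen–Macaulay over $B^+$. Therefore, for every parameter ideal $\mathfrak q$ of $B^+$, multiplication by $\sigma$ induces an injection

$$B'/\mathfrak q_0\hookrightarrow B^+/\mathfrak q,$$

where $\mathfrak q_0$ is the image of $\mathfrak q$ in $B'$.

Suppose that $N\ge g$ and $\ell\ell(B^+/\mathfrak q)\le g+N-1$. Then $\mathfrak q$ contains $X^{2N-1}=v\sigma$ and $\mathfrak m^{g-1}\sigma$. Hence $\mathfrak q_0$ contains $v$ and $\mathfrak m^{g-1}$.

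The element $v$ is not in the square of the maximal ideal of $B'$, so it is a minimal generator of $\mathfrak q_0$. Thus $\mathfrak q_0/(v)$ is a proper ideal of $B$, generated by $d$ elements, that contains $\mathfrak m^{g-1}$. This contradicts the definition of $g$. ∎

**Proof of Theorem C(2).** Start with the rings of part (1) over $\mathbb C$, taking $w\ge2j+3$. Then $\operatorname{gll}(R)-\operatorname{gll}(S)\ge j$. Apply Lemma 5.1 to both rings $d-1$ times, using the same sufficiently large $N$ for both at each step. We obtain a $d$-dimensional complete intersection

$$R_1=\mathbb C[[x_1,\dots,x_{3d}]]/(f_1,\dots,f_{2d}),$$

with polynomial equations, and a double cover $S_1=R_1[u]/(u^2-f_0)$, where $f_0=y^3$. They satisfy $\operatorname{gll}(R_1)-\operatorname{gll}(S_1)\ge j$.

Choose an integer $e>\operatorname{gll}(R_1)$. The linear system spanned by $f_i$ and all forms of degree $e$ has no base points away from the origin. Add general forms of degree $e$ successively to $f_1,\dots,f_{2d},f_0$. By Bertini's theorem, away from the origin the first $2d$ new equations define a smooth variety of dimension $d$, and the new $f_0$ cuts out a smooth divisor on it. The associated double cover is therefore also smooth away from the origin.

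Let $R\subset S$ be the resulting complete local rings at the origin. Both are $d$-dimensional isolated complete intersection singularities.

Neither ring has changed modulo the $e$-th power of its maximal ideal. For $s<e$, that quotient determines whether $\mathfrak m^s$ lies in a proper $d$-generated ideal. Indeed, by Nakayama's lemma, $\mathfrak m^s\subseteq\mathfrak q$ is equivalent to $\mathfrak m^s\subseteq\mathfrak q+\mathfrak m^{s+1}$. So both generalized Loewy lengths are unchanged.

Finally, a quotient of $S$ by a parameter ideal has finite projective dimension over $R$. Hence $\lambda(R)\le\operatorname{gll}(S)$. ∎

## 6. Hanes's conjecture

**Lemma 6.1.** *Let $k$ be infinite and $e\ge2$. Let $R$ be a complete numerical semigroup ring generated by $t^e$, $t^{e+1}$, and powers of $t$ with exponent at least $2e$. Then $r(R)\ge e-1$.*

*Proof.* Minimal reductions of $\mathfrak m$ are principal. Suppose $\mathfrak m^{j+1}=f\mathfrak m^j$ for such a reduction $fR$. Then $\mathfrak m^j/\mathfrak m^{j+1}$ has length $e$, as does $\mathfrak m^j/t^e\mathfrak m^j$. So $\mathfrak m^{j+1}=t^e\mathfrak m^j$, and

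$$t^{je+j+1}=t^{-e}(t^{e+1})^{j+1}\in\mathfrak m^j.$$

Every exponent occurring in $\mathfrak m^j$ is either at most $je+j$ or at least $(j+1)e$. Hence $j+1\ge e$. ∎

**Proof of Theorem D.** Put $e=3\cdot2^h$ and

$$R=\frac{k[[x,y,u_1,\dots,u_h]]}{\big(y^3-xu_1,\ \ u_i^2-x^2u_{i+1}\ (1\le i<h),\ \ u_h^2-x^5\big)}.$$

The quotient $R/xR$ has length $e$. So $R$ is a one-dimensional complete intersection, free of rank $e$ over $k[[x]]$. The substitutions

$$x=t^e,\qquad y=t^{e+1},\qquad u_i=t^{2e+3\cdot2^{i-1}}$$

map $R$ onto a numerical semigroup ring that is also free of rank $e$ over $k[[x]]$. The map is therefore an isomorphism, and Lemma 6.1 gives $r(R)\ge e-1$.

Let

$$S=R[z_1,\dots,z_h]/(z_1^2-u_1,\dots,z_h^2-u_h).$$

This is a local complete intersection, free over $R$, with maximal ideal $\mathfrak n=(x,y,z_1,\dots,z_h)$. The defining equations give $y^3\in x\mathfrak n^2$ and $z_i^4\in x\mathfrak n^3$ for every $i$. Every monomial of degree $3h+3$ in the generators of $\mathfrak n$ is divisible by $x$, by $y^3$, or by some $z_i^4$. Hence $\mathfrak n^{3h+3}=x\mathfrak n^{3h+2}$, so $r(S)\le3h+2$.

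For the last assertion, let $R=k[[t^{18},t^{20},t^{42}]]$. It is isomorphic to $k[[t^9,t^{10},t^{21}]]$, so $r(R)\ge8$ by Lemma 6.1. The ring $S=k[[t^{18},t^{20},t^{21}]]=R\oplus Rt^{21}$ is free over $R$. Its generators $x=t^{18}$, $y=t^{20}$, $z=t^{21}$ satisfy $y^3=xz^2$ and $z^6=x^7$. Thus $\mathfrak n^8=x\mathfrak n^7$, and $r(S)\le7$. ∎

**A remaining question.** Theorem A(3) is proved only in dimension one. I do not know whether $\operatorname{index}(R)\le3$ forces $\operatorname{index}(R)=\operatorname{gll}(R)$ for Gorenstein rings of higher dimension with infinite residue field.
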